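\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\wick}[1]{\,{:}\,e^{#1}{:}\,}

\title{Liouville Quantum Gravity on the unit disk:\\ a short proof of the Seiberg bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Rhodes and Vargas proved that, for $\gamma\in\,]0,2[$, the partition function of Liouville Quantum Field Theory on the unit disk has a finite and positive limit exactly when the Seiberg bounds hold. We give a short proof of their theorem, including the cases of equality. It works directly with the regularized field in the disk, and a single argument covers bulk and boundary insertions. The area near the boundary is controlled by one Gaussian first moment and the inequality $\xi^p\le 1+\xi$.
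\end{abstract}

\noindent{\bf Key words or phrases:} Liouville Quantum Gravity, Seiberg bounds, Gaussian multiplicative chaos, Neumann Gaussian Free Field.

\tableofcontents

\section{Introduction}

A one-dimensional picture may help the reader to see where the Seiberg bounds come from. Let $B$ be a Brownian motion and $\nu\in\R$, and try to weight the Wiener measure by
\[
\exp\Big(-\int_0^\infty e^{B_t-\nu t}\,dt\Big).
\]
If $\nu>0$, the drift dominates, the integral converges and one gets a new law on paths. If $\nu\le0$, the fluctuations of $B$ make the integral infinite and the weight vanishes.

Liouville Quantum Field Theory (LQFT), which originates in Polyakov's work \cite{Pol}, does the same thing with a surface in place of a path. On the Euclidean unit disk $\D$, it gives a field $\phi$ the formal weight $e^{-S(\phi)}$, where
\[
S(\phi)=\frac1{4\pi}\int_\D|\partial\phi|^2\,d\lambda+\frac Q{2\pi}\int_{\partial\D}\phi\,d\lambda_\partial
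+\mu\int_\D e^{\gamma\phi}\,d\lambda+\mu_\partial\int_{\partial\D}e^{\frac\gamma2\phi}\,d\lambda_\partial,
\qquad Q=\frac2\gamma+\frac\gamma2 .
\]
Here $\lambda$ and $\lambda_\partial$ are area and arc length. One inserts factors $e^{\alpha_i\phi(z_i)}$ at points $z_i\in\D$ and $e^{\beta_j\phi(s_j)/2}$ at points $s_j\in\partial\D$. The averages of the field on circles of radius $e^{-t}$ around such a point play the role of $B_t$, and the drift $\nu$ is proportional to $Q-\alpha_i$ or $Q-\beta_j$. This suggests the conditions $\alpha_i<Q$ and $\beta_j<Q$. Integration over constant fields adds the condition $\sum_i\alpha_i+\frac12\sum_j\beta_j>Q$. These are the Seiberg bounds \cite{Sei}. Their counterpart on the sphere was established by David, Kupiainen, Rhodes and Vargas \cite{DKRV}. On the disk they are the content of the main theorem of Huang, Rhodes and Vargas \cite[Theorem 3.1]{HRV}, which is Theorem~\ref{th:seiberg} below.

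The difficulty specific to the disk is that the area measure has mean density $(1-|x|^2)^{-\gamma^2/2}$. When $\gamma^2\ge2$, every neighborhood of a boundary point therefore has infinite expected area, even without insertions.

Our proof rests on one factorization. The mass of a cell of size $r$ is the product of a power of $r$, the exponential of a circle average, and a remainder $\xi$ of order one. When we take a moment of order $p<1$, we replace $\xi^p$ by $1+\xi$. What is left is linear in the measure, so it is an explicit Gaussian integral. This gives the upper bounds. For the lower bounds, we use the same factorization at finitely many scales $\epsilon^t$, where $\epsilon$ is the cutoff. The only other ingredient is that a Brownian motion started at $0$ takes positive values on $[0,1]$.

\subsection{On the difference between the earlier proofs and the present one}

In \cite{HRV}, the area is shown to be finite by comparison with a star scale invariant field and then with a multiplicative cascade, to which a branching random walk estimate of Madaule is applied. For the effect of a boundary insertion on the area, sufficiency of $\beta_j<Q$ uses a map to the half-plane, Kahane's inequality and the Borel--Cantelli lemma. Necessity uses Kolmogorov's criterion and the law of the iterated logarithm. The other two interactions between insertions and measures are referred to \cite{DKRV}.

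The closest earlier argument is the shorter one in the appendix of the arXiv version of \cite{HRV} (Section~6.3), which Huang \cite{Hua} developed into sharp moment bounds. It passes to an exactly scale invariant field on the half-plane and applies subadditivity of $x^p$ to a Whitney-type decomposition. The insertions are then added as in \cite{DKRV}. The use of subadditivity on such a decomposition, and the exponent $\kappa$ of \eqref{kappa}, come from these two works. The related question for quantum wedges is treated in \cite{BP} and \cite[Appendix A]{KMS}.

We also borrow the idea of factoring out a circle average, which goes back to Duplantier and Sheffield \cite{DS}. The Girsanov reduction, and the use of the Brownian fluctuations of circle averages when a weight equals $Q$, are from \cite{DKRV,HRV}. Bounding a fractional moment by a tilted first moment is a familiar device in the study of disordered systems.

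What we contribute is a shorter route. The boundary estimate, Proposition~\ref{layer}, uses only the covariance of the field up to a bounded error. It needs no comparison inequality, no exact scaling, no change of domain and no theorem on multiplicative chaos. It is uniform in the cutoff, so it also gives the convergence of the regularized total masses. Necessity takes a few lines and is the same for all three interactions. No result of \cite{HRV}, \cite{DKRV} or \cite{Hua} is used. We quote only two classical facts on subcritical chaos without singularities, Theorems~\ref{moments} and~\ref{conv}. The critical case $\gamma=2$ and the sharp moment thresholds are separate statements, which we do not address.

\section{Background and preliminary results}

We fix $\gamma\in\,]0,2[$ and finitely many distinct marked points $z_i\in\D$ and $s_j\in\partial\D$. We also fix $R_0\in\,]0,\frac14]$ such that the distances between marked points, and from each $z_i$ to $\partial\D$, exceed $3R_0$. Balls $B(a,r)$ are closed. The constants in $C$, $O(1)$ and $\asymp$ may depend on the fixed data, but never on the radii $\epsilon,\delta,r,R$.

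\subsection{Gaussian Free Field with Neumann boundary conditions}

Let $X$ be the Neumann Gaussian Free Field on $\D$ with zero mean on $\partial\D$. It is a centered Gaussian element of $H^{-1}(\D)$ with covariance
\[
G(x,y)=\ln\frac1{|x-y|\,|1-x\bar y|}.
\]
For $x\in\overline\D$ and $r\in\,]0,\frac12]$, let $\rho_{x,r}$ be the uniform probability measure on the arc $\{z\in\D:|z-x|=r\}$, and let $\rho_{x,0}$ be the Dirac mass at $x$. As in \cite{HRV}, the regularized field is $X_r(x)=\int X\,d\rho_{x,r}$, in a version that is continuous in $x$. Its covariances are given by
\[
G_{r,t}(x,y)=\iint G(z,w)\,\rho_{x,r}(dz)\,\rho_{y,t}(dw).
\]

\begin{proposition}\label{cov}
1) Uniformly in $x,y\in\overline\D$, $r\in\,]0,\frac12]$ and $t\in[0,\frac12]$,
\begin{equation}\label{cov1}
G_{r,t}(x,y)=\ln\frac1{|x-y|+r+t}+\ln\frac1{|1-x\bar y|+r+t}+O(1).
\end{equation}
2) As $\epsilon\to0$, we have $\E[X_\epsilon(x)^2]+\ln\epsilon\to-\ln(1-|x|^2)$ for $x\in\D$, and $\E[X_\epsilon(x)^2]+2\ln\epsilon\to0$ for $x\in\partial\D$.
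\end{proposition}

This computation is done in the Appendix. Set $k_a=1$ if $a$ is one of the $z_i$, and $k_a=2$ if $a\in\partial\D$. In the first case $|1-a\bar x|\asymp1$, and in the second $|1-a\bar x|=|x-a|$. Hence, uniformly in such $a$ and in $x\in\overline\D$,
\begin{equation}\label{cov2}
G_{r,t}(a,x)=k_a\ln\frac1{|x-a|+r+t}+O(1).
\end{equation}
In particular,
\begin{equation}\label{cov3}
\E[X_R(a)X_r(x)]=k_a\ln\frac1R+O(1)\qquad\text{if } r\le R\text{ and }|x-a|\le4R .
\end{equation}

\subsection{Metrics on the unit disk}

The background metrics are $g=e^u dx^2$, with $u\in C^1(\D)\cap C^0(\overline\D)$ and $\int_\D|\partial u|^2d\lambda<\infty$. Write $m_\partial(u)$ for the mean of $u$ on $\partial\D$, and set
\[
A(u)=\int_\D|\partial u|^2\,d\lambda+4\int_{\partial\D}u\,d\lambda_\partial .
\]
The Dirichlet pairing $\langle X,u\rangle=\frac1{2\pi}\int_\D\partial X\cdot\partial u\,d\lambda$ is a centered Gaussian variable. Its variance is $\frac1{2\pi}\int_\D|\partial u|^2d\lambda$, and its covariance with $X(x)$ is $u(x)-m_\partial(u)$. The scalar and geodesic curvatures of $g$ satisfy $R_g\,d\lambda_g=-\triangle u\,d\lambda$ and $K_g\,d\lambda_{\partial g}=(1+\frac12\partial_nu)\,d\lambda_\partial$. By Green's formula, for $c\in\R$,
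\begin{equation}\label{curv}
\frac Q{4\pi}\int_\D R_g(c+X)\,d\lambda_g+\frac Q{2\pi}\int_{\partial\D}K_g(c+X)\,d\lambda_{\partial g}=Qc+\frac Q2\langle X,u\rangle .
\end{equation}
When $u$ is not smooth, the right-hand side gives the meaning of the left-hand side.

\subsection{Gaussian Multiplicative Chaos}

For a centered Gaussian variable $Y$ we write $\wick{Y}=e^{Y-\frac12\E[Y^2]}$. Here are the two results that we quote.

\begin{theorem}{\bf (Moments \cite{Kah,RoV})}\label{moments}
Let $T$ be the closed unit ball of $\R^d$, with $d\in\{1,2\}$. Let $0<\theta<2d$, $L\in\R$ and $q\in\,]-\infty,2d/\theta[$. Then $\E[(\int_T\wick{Y(x)}dx)^q]$ is bounded uniformly over all continuous centered Gaussian fields $Y$ on $T$ such that $\E[Y(x)Y(y)]\le\theta\ln\frac1{|x-y|}+L$.
\end{theorem}

See \cite[Theorems 2.11 and 2.12]{RV} for the chaos with kernel $\theta\ln_+(L'/|x-y|)$. The uniform statement follows in the usual way, by applying the convexity inequality \cite[Theorem 2.1]{RV} to $Y$ and the martingale approximations of that chaos, with $L'$ large.

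\begin{theorem}{\bf (Convergence \cite{Sha})}\label{conv}
Let $\sigma$ be a finite measure on a compact set $T\subset\C$, and let $(Y_\epsilon)_\epsilon$ be jointly Gaussian, centered, continuous fields on $T$. Assume that the kernels $\E[Y_\epsilon(x)Y_{\epsilon'}(y)]$ converge in $L^2(\sigma\otimes\sigma)$ as $\epsilon,\epsilon'\to0$, and that the variables $\int_T\wick{Y_\epsilon}d\sigma$ are uniformly integrable. Then there is a random measure $M$ such that $\int f\wick{Y_\epsilon}d\sigma\to\int f\,dM$ in $L^1(\P)$ for every $f\in L^1(\sigma)$.
\end{theorem}

This is a special case of Shamov's approximation theorem. Indeed, the assumption on the kernels makes the fields converge in norm as operators from the underlying Gaussian Hilbert space to $L^2(\sigma)$.

\subsection{The mass near the boundary and near the marked points}

We treat area and boundary length together, with the following notation:
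\[
\begin{array}{l|ccccc}
 & E&\sigma&d&b&S\\ \hline
\text{bulk case}&\D&\lambda&2&\gamma&\partial\D\cup\{z_i\}_i\\
\text{boundary case}&\partial\D&\lambda_\partial&1&\gamma/2&\{s_j\}_j
\end{array}
\]
In both cases $bQ=d+b^2/d$, the number $\theta=2b^2/d$ is smaller than $2d$, and the regularized measure on $E$ is
\[
M_\epsilon(dx)=\epsilon^{b^2/d}e^{bX_\epsilon(x)}\,\sigma(dx).
\]
The set $S$ is where mass may accumulate. We put $S_\delta=\{x\in E:\operatorname{dist}(x,S)\le\delta\}$.

For $a\in S$ and $\epsilon\le R\le R_0$, define the \emph{cell}
\[
W(a,R)=\begin{cases}\{x\in\D\cap B(a,2R):\ \max(1-|x|,\epsilon)\ge R/2\}&\text{in the bulk case,}\\
\partial\D\cap B(a,2R)&\text{in the boundary case,}\end{cases}
\]
and factor out the circle average at scale $R$:
\begin{equation}\label{zoom}
M_\epsilon^{a,R}=R^{-bQ}e^{-bX_R(a)}M_\epsilon,\qquad \xi(a,R)=M^{a,R}_\epsilon\big(W(a,R)\big).
\end{equation}

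\begin{lemma}\label{cell}
Let $Y=X_\epsilon-X_R(a)$. Uniformly in $a\in S$ and $\epsilon\le R\le R_0$,
\begin{equation}\label{density}
M_\epsilon^{a,R}(dx)\asymp R^{-d}\wick{bY(x)}\sigma(dx)\quad\text{on }W(a,R).
\end{equation}
Moreover $\E[1/\xi(a,R)]\le C$.
\end{lemma}

\begin{proof}
Let $x,y\in W(a,R)$. In the bulk case, $|1-x\bar y|+2\epsilon$ is comparable to $1$ if $a=z_i$, and lies in $[R/2,6R]$ if $a\in\partial\D$. In the boundary case it equals $|x-y|+2\epsilon$. In all three situations, \eqref{cov1} and \eqref{cov3} give
\[
b^2\,\E[Y(x)Y(y)]=b^2\Big(G_{\epsilon,\epsilon}(x,y)-k_a\ln\frac1R\Big)+O(1)=\theta\ln\frac R{|x-y|+\epsilon}+O(1).
\]
Since $M_\epsilon^{a,R}=R^{-d}(\epsilon/R)^{\theta/2}e^{bY}\sigma$, the case $x=y$ proves \eqref{density}. In the three situations, the cell contains respectively the disk $B(a,R)$, the disk $B((1-R)a,R/2)$ and the arc $\{ae^{iRt}:|t|\le1\}$. Rescale this set to the unit ball of $\R^d$ and apply Theorem~\ref{moments} with $q=-1$.
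\end{proof}

Because $\gamma<2$, we can fix $p$ with $\frac12<p<\min(1,2/\gamma^2)$. Then
\begin{equation}\label{kappa}
\kappa:=p\gamma Q-p^2\gamma^2-1=(2p-1)\Big(1-\frac{p\gamma^2}2\Big)\in\,]0,p[ .
\end{equation}
The next proposition is the main estimate.

\begin{proposition}\label{layer}
For $a\in S$ and $\epsilon\le\delta\le R\le R_0$,
\[
\E\big[M_\epsilon^{a,R}\big(S_\delta\cap B(a,R)\big)^p\big]\le C(\delta/R)^\kappa .
\]
\end{proposition}

\begin{proof}
If $a$ is an isolated point of $S$, the set in question is $E\cap B(a,\delta)\subset W(a,R)$. By \eqref{density} its mean mass is at most $C(\delta/R)^d$, and Jensen's inequality concludes.

There remains the bulk case with $a\in\partial\D$. For each $r=2^{-m}\delta\ge\epsilon$, $m\ge0$, take an $r$-net $\mathcal V_r$ of the arc $\partial\D\cap B(a,2R)$ with at most $CR/r$ points. The cells $W(v,r)$, $v\in\mathcal V_r$, cover $S_\delta\cap B(a,R)$. Indeed, given $x$ in this set, choose $r$ with $r/2<\max(1-|x|,\epsilon)\le r$, and then $v\in\mathcal V_r$ within distance $r$ of $x/|x|$.

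Fix such a cell. Write $N=X_r(v)-X_R(a)$, $Y=X_\epsilon-X_r(v)$ and $\xi=\xi(v,r)$. By \eqref{zoom},
\[
M_\epsilon^{a,R}\big(W(v,r)\big)=(r/R)^{\gamma Q}\,e^{\gamma N}\,\xi .
\]
Expanding the covariances with \eqref{cov3}, we find
\[
\E[N^2]=2\ln\frac Rr+O(1),\qquad \E[N\,Y(x)]=O(1)\quad\text{for }x\in W(v,r).
\]
Now use $\xi^p\le1+\xi$, and then \eqref{density}:
\[
\E\big[e^{p\gamma N}\xi^p\big]\le\E\big[e^{p\gamma N}(1+\xi)\big]
\le\E\big[e^{p\gamma N}\big]\Big(1+\frac C{r^2}\int_{W(v,r)}e^{p\gamma^2\E[NY(x)]}\,\lambda(dx)\Big)
\le C\Big(\frac Rr\Big)^{p^2\gamma^2}.
\]
By subadditivity of $x\mapsto x^p$, the moment in the statement is at most
\[
C\sum_r\frac Rr\Big(\frac rR\Big)^{p\gamma Q-p^2\gamma^2}=C\sum_r\Big(\frac rR\Big)^\kappa\le C\Big(\frac\delta R\Big)^\kappa.\qedhere
\]
\end{proof}

\section{Liouville Quantum Gravity on the disk}

\subsection{Definition and existence of the partition function}

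Let $\mu,\mu_\partial\ge0$ with $\mu+\mu_\partial>0$, and give the marked points real weights $\alpha_i$ and $\beta_j$. Let $g=e^udx^2$ be a metric as above, and let $F$ be bounded and continuous on $H^{-1}(\D)$. Write $\phi_\epsilon=c+X_\epsilon+\frac Q2u$. In view of \eqref{curv}, the regularized partition function of \cite{HRV} is
\begin{align*}
\Pi_\epsilon(g,F)={}&e^{\frac{A(u)}{96\pi}}\int_\R\E\Big[F\big(X+c+\tfrac Q2u\big)\prod_i\epsilon^{\frac{\alpha_i^2}2}e^{\alpha_i\phi_\epsilon(z_i)}\prod_j\epsilon^{\frac{\beta_j^2}4}e^{\frac{\beta_j}2\phi_\epsilon(s_j)}\\
&\times\exp\Big(-Qc-\tfrac Q2\langle X,u\rangle-\mu\,\epsilon^{\frac{\gamma^2}2}\!\int_\D e^{\gamma\phi_\epsilon}d\lambda-\mu_\partial\,\epsilon^{\frac{\gamma^2}4}\!\int_{\partial\D}e^{\frac\gamma2\phi_\epsilon}d\lambda_\partial\Big)\Big]\,dc .
\end{align*}
Consider the three conditions
\begin{align}
&\tau:=\sum_i\alpha_i+\frac12\sum_j\beta_j-Q>0,\label{b1}\\
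&\alpha_i<Q\quad\text{for all }i,\label{b2}\\
&\beta_j<Q\quad\text{for all }j.\label{b3}
\end{align}

\begin{theorem}{\bf (Seiberg bounds \cite{HRV})}\label{th:seiberg}
The limit $\Pi(g,1)=\lim_{\epsilon\to0}\Pi_\epsilon(g,1)$ exists in $[0,+\infty]$.
\begin{enumerate}
\item If $\mu>0$, it is finite and positive if and only if \eqref{b1}, \eqref{b2} and \eqref{b3} hold.
\item If $\mu=0$, it is finite and positive if and only if \eqref{b1} and \eqref{b3} hold.
\item In the remaining cases, it equals $+\infty$ if \eqref{b1} fails and $0$ if \eqref{b1} holds.
\end{enumerate}
\end{theorem}

The proof also identifies the limit. Set
\begin{align*}
H&=\sum_i\alpha_iG(\cdot,z_i)+\sum_j\frac{\beta_j}2G(\cdot,s_j),\\
\ln K&=-\sum_i\frac{\alpha_i^2}2\ln(1-|z_i|^2)+\sum_{i<i'}\alpha_i\alpha_{i'}G(z_i,z_{i'})\\
&\qquad+\sum_{j<j'}\frac{\beta_j\beta_{j'}}4G(s_j,s_{j'})+\sum_{i,j}\frac{\alpha_i\beta_j}2G(z_i,s_j).
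\end{align*}
Let $Z_0=e^{\gamma H}e^{\gamma X}d\lambda$ and $Z_0^\partial=e^{\frac\gamma2H}e^{\frac\gamma2X}d\lambda_\partial$ be the chaos measures constructed in Step~2 below.

\begin{proposition}{\bf (Partition function)}\label{prop:part}
When $\Pi(g,1)$ is finite and positive, $\Pi_\epsilon(g,F)$ converges to
\[
K\,e^{\frac{1+6Q^2}{96\pi}A(u)}\int_\R e^{\tau c}\,\E\Big[F(X+H+c)\exp\Big(-\mu e^{\gamma c}Z_0(\D)-\mu_\partial e^{\frac\gamma2c}Z_0^\partial(\partial\D)\Big)\Big]\,dc ,
\]
where a term whose cosmological constant vanishes is omitted.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:seiberg} and Proposition~\ref{prop:part}]
\emph{Step 1: Girsanov transform.} The weight $e^{-\frac Q2\langle X,u\rangle}$ shifts $X$ by $-\frac Q2(u-m_\partial(u))$ and produces the factor $\exp(\frac{Q^2}{16\pi}\int_\D|\partial u|^2d\lambda)$. Replacing $c$ by $c-\frac Q2m_\partial(u)$ produces the factor $\exp(\frac{Q^2}2m_\partial(u))$. The product of these factors is $\exp(\frac{6Q^2}{96\pi}A(u))$. The field $\phi_\epsilon$ has become $c+X_\epsilon+\frac Q2(u-u_\epsilon)$, where $u_\epsilon(x)=\int u\,d\rho_{x,\epsilon}$ tends to $u$ uniformly.

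Next apply the transform to the weight $e^{V_\epsilon}$, where $V_\epsilon=\sum_i\alpha_iX_\epsilon(z_i)+\sum_j\frac{\beta_j}2X_\epsilon(s_j)$. We obtain
\begin{equation}\label{girs}
\begin{split}
\Pi_\epsilon(g,F)=K_\epsilon\,e^{\frac{1+6Q^2}{96\pi}A(u)}\int_\R e^{\tau c}\,&\E\Big[F(X+\widetilde H_\epsilon+c)\\
&\times\exp\Big(-\mu e^{\gamma c}Z_\epsilon(\D)-\mu_\partial e^{\frac\gamma2c}Z_\epsilon^\partial(\partial\D)\Big)\Big]\,dc .
\end{split}
\end{equation}
Here $Z_\epsilon$ and $Z_\epsilon^\partial$ denote the measure $e^{bH_\epsilon}M_\epsilon$ in the bulk and boundary cases, and
\[
H_\epsilon(x)=\E[X_\epsilon(x)V_\epsilon]+\tfrac Q2(u-u_\epsilon)(x),\qquad \widetilde H_\epsilon(x)=\E[X(x)V_\epsilon].
\]
By Proposition~\ref{cov}, the deterministic constant
\[
K_\epsilon=\epsilon^{\sum_i\alpha_i^2/2+\sum_j\beta_j^2/4}\,e^{\frac12\E[V_\epsilon^2]+o(1)}
\]
tends to $K$. Both $H_\epsilon$ and $\widetilde H_\epsilon$ tend to $H$ pointwise off the marked points. By \eqref{cov2} and dominated convergence, $\widetilde H_\epsilon\to H$ in $L^2(\D)$, hence in $H^{-1}(\D)$.

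In Steps 2 to 4 we treat both cases at once and write $Z_\epsilon=e^{bH_\epsilon}M_\epsilon$. For $a\in S$, let $w_a$ be $\alpha_i$ if $a=z_i$, $\beta_j$ if $a=s_j$, and $0$ if $a$ is not marked. Choose $R_a\le R_0$ so that $B(a,3R_a)\setminus\{a\}$ contains no marked point. From now on constants may depend on $a$. By \eqref{cov2},
\begin{equation}\label{Hloc}
e^{bH_\epsilon(x)}\asymp(|x-a|+\epsilon)^{-bw_a}\qquad\text{on }E\cap B(a,2R_a).
\end{equation}

\medskip
\noindent\emph{Step 2: away from $S$.} Let $T\subset E\setminus S$ be compact. By Proposition~\ref{cov}, on $T$ we have $Z_\epsilon=f_\epsilon\wick{bX_\epsilon}\sigma$, where the deterministic functions $f_\epsilon\asymp1$ converge pointwise. The kernels $b^2G_{\epsilon,\epsilon'}$ converge to $b^2G$ off the diagonal, and on $T\times T$ they lie between $-C$ and $\theta\ln\frac1{|x-y|}+C$. They therefore converge in $L^2(\sigma\otimes\sigma)$.

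Cover $T$ by finitely many closed disks or arcs contained in $E\setminus S$. Theorem~\ref{moments} with some $q>1$ gives uniform integrability, so Theorem~\ref{conv} applies. Replacing $f_\epsilon$ by its limit $f$ costs at most $\int_T|f_\epsilon-f|\,d\sigma\to0$ in $L^1(\P)$. We thus get a locally finite random measure $Z_0$ on $E\setminus S$ such that
\begin{equation}\label{away}
Z_\epsilon(U)\to Z_0(U)\ \text{ in }L^1(\P)\quad\text{for every Borel set $U\subset E$ at positive distance from }S.
\end{equation}
Applied to a single disk or arc, Theorem~\ref{moments} also gives
\begin{equation}\label{neg}
\sup_{\epsilon\le R_0}\E[Z_\epsilon(E)^{-k}]<\infty\qquad\text{for all }k>0 .
\end{equation}

\medskip
\noindent\emph{Step 3: if $w_a<Q$ for all $a\in S$, then $Z_0(E)<\infty$ a.s.\ and $Z_\epsilon(E)\to Z_0(E)$ in probability.}
Since $S$ is compact, there are finitely many $a\in S$ such that the balls $B(a,R_a)$ cover $S_\delta$ for all small $\delta$. Choose $q\in\,]0,p/2]$ with $2qb<Q-w_a$ for each of them. Let $\epsilon\le\delta\le R_a$. Split $B(a,R_a)$ into the sets where $R/2<\max(|x-a|,\epsilon)\le R$, for $R=2^{-m}R_a\ge\epsilon$, $m\ge0$. By \eqref{Hloc} and \eqref{zoom},
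\[
Z_\epsilon\big(S_\delta\cap B(a,R_a)\big)\le C\sum_RR^{b(Q-w_a)}\,e^{bX_R(a)}\,M_\epsilon^{a,R}\big(S_{\min(\delta,R)}\cap B(a,R)\big).
\]
By \eqref{cov3}, $\E[e^{2qbX_R(a)}]^{1/2}\le CR^{-2q^2b^2}$. Subadditivity, the Cauchy--Schwarz inequality and Proposition~\ref{layer} (recall that $2q\le p$) yield
\[
\E\big[Z_\epsilon\big(S_\delta\cap B(a,R_a)\big)^q\big]\le C\sum_RR^{qb(Q-w_a-2qb)}\min(1,\delta/R)^{\kappa q/p}.
\]
Extend the sum to all $m\ge0$. It then no longer depends on $\epsilon$, and it tends to $0$ with $\delta$ by dominated convergence. Hence
\[
\omega(\delta):=\sup_{\epsilon\le\delta}\E[Z_\epsilon(S_\delta)^q]\longrightarrow0\qquad\text{as }\delta\to0 .
\]
Apply \eqref{away} and Fatou's lemma to $S_\delta\setminus S_{\delta'}$ and let $\delta'\to0$. This gives $\E[Z_0(S_\delta)^q]\le\omega(\delta)$, so $Z_0(E)$ is a.s.\ finite. Applying \eqref{away} to $E\setminus S_\delta$, we get $\limsup_{\epsilon\to0}\E[|Z_\epsilon(E)-Z_0(E)|^q]\le2\omega(\delta)$, which proves the claim.

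\medskip
\noindent\emph{Step 4: if $w_a\ge Q$ for some $a\in S$, then $Z_\epsilon(E)\to+\infty$ in probability.}
For $\epsilon\le R\le R_a$, \eqref{Hloc} gives $e^{bH_\epsilon}\ge C^{-1}R^{-bQ}$ on $W(a,R)$. Therefore
\[
Z_\epsilon(E)\ge C^{-1}e^{bX_R(a)}\,\xi(a,R).
\]
We use this with $R=\epsilon^t$, for $t$ in a fixed finite set $I\subset\,]0,1]$ and $\epsilon$ small. By Lemma~\ref{cell}, $\P(\xi(a,R)<\eta)\le C\eta$. So, for all $L,\eta>0$,
\[
\P\big(Z_\epsilon(E)\le L\big)\le\P\Big(bX_{\epsilon^t}(a)\le\ln\frac{CL}\eta\ \text{ for all }t\in I\Big)+C|I|\eta .
\]
By \eqref{cov3}, the centered Gaussian vector $\big(X_{\epsilon^t}(a)/\sqrt{k_a\ln(1/\epsilon)}\big)_{t\in I}$ has covariance $\min(t,t')+o(1)$. It thus converges in law to $(B_t)_{t\in I}$, where $B$ is a standard Brownian motion. Letting $\epsilon\to0$ and then $\eta\to0$,
\[
\limsup_{\epsilon\to0}\P\big(Z_\epsilon(E)\le L\big)\le\P\big(B_t\le0\ \text{ for all }t\in I\big).
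\]
As $I$ increases to a dense subset of $]0,1]$, the right-hand side decreases to $\P(\sup_{[0,1]}B\le0)=0$.

\medskip
\noindent\emph{Step 5: integration over $c$.} Suppose first that $\tau\le0$. For fixed $\epsilon$ both masses are a.s.\ finite, so for $F=1$ the expectation in \eqref{girs} tends to $1$ as $c\to-\infty$. Hence $\Pi_\epsilon(g,1)=+\infty$.

Suppose now that $\tau>0$. Take the bulk case if $\mu>0$ and the boundary case if $\mu=0$. Let $k>\tau/b$. By \eqref{neg} and $e^{-x}\le Cx^{-k}$, the integrand in \eqref{girs} is bounded, uniformly in $\epsilon$, by the integrable function $Ce^{\tau c}\min(1,e^{-kbc})$. So we may pass to the limit for each fixed $c$.

The condition that $w_a<Q$ for all $a\in S$ means \eqref{b2} and \eqref{b3} in the bulk case, and \eqref{b3} alone in the boundary case. If it fails, the limit is $0$ by Step~4. If it holds, Step~3 applies to every measure that appears in \eqref{girs} with a positive cosmological constant. This gives the formula of Proposition~\ref{prop:part}. For $F=1$, the limit is finite by the domination above, and positive because the limiting masses are a.s.\ finite.
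\end{proof}

\begin{remark}
The dependence on $u$ in Proposition~\ref{prop:part} is the Weyl anomaly of \cite{HRV}, with central charge $1+6Q^2$. Our constant $K$ differs from the one printed in the arXiv version of \cite[Proposition 3.2]{HRV}. There the exponent of $1-|z_i|^2$ has the opposite sign, and a factor $e^{-\sum_j\beta_j^2/8}$ appears because the boundary limit in Proposition~\ref{cov} is given as $-1$ instead of $0$. This has no bearing on Theorem~\ref{th:seiberg}.
\end{remark}

\section{Appendix}

\subsection{Proof of Proposition~\ref{cov}}

1) Let $D(z,w)$ be either $|z-w|$ or $|1-z\bar w|$. On $\overline\D\times\overline\D$, this function is symmetric and $1$-Lipschitz in each variable. It is at least $|z-w|$, because
\[
|1-z\bar w|^2-|z-w|^2=(1-|z|^2)(1-|w|^2).
\]
Put $\Delta=D(x,y)+r+t$. We must show that the mean of $\ln D$ under $\rho_{x,r}\otimes\rho_{y,t}$ is $\ln\Delta+O(1)$. By symmetry we may assume $t\le r$.

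On the support of this measure we have $D\le\Delta$. If $D(x,y)\ge2(r+t)$, we also have $D\ge\Delta/3$ there, and we are done. Otherwise $\Delta\le6r$. The arc carrying $\rho_{x,r}$ is at least one third of its circle, since it contains every direction within angle $\pi/3$ of $-x$ (every direction if $x=0$). Hence, for every $w\in\overline\D$,
\[
\int\ln\frac r{D(z,w)}\,\rho_{x,r}(dz)\le\frac3{2\pi}\,\sup_{\zeta\in\C}\int_0^{2\pi}\ln_+\frac1{|e^{i\vartheta}-\zeta|}\,d\vartheta<\infty ,
\]
which gives the lower bound.

2) If $x\in\D$ and $\epsilon<1-|x|$, the mean value property gives $\E[X_\epsilon(x)^2]=-\ln\epsilon-\ln(1-|x|^2)$. If $x\in\partial\D$, we may take $x=1$ by rotation invariance. Write $z=1+\epsilon\zeta$ and $w=1+\epsilon\chi$, where $\zeta$ and $\chi$ range over the part of the unit circle with real part less than $-\epsilon/2$. Then
\[
G(z,w)+2\ln\epsilon=-\ln|\zeta-\chi|-\ln|\zeta+\bar\chi+\epsilon\zeta\bar\chi|,
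\qquad|\zeta-\chi|\le|\zeta+\bar\chi+\epsilon\zeta\bar\chi|\le3 .
\]
By dominated convergence, $\E[X_\epsilon(1)^2]+2\ln\epsilon$ tends to the mean of $-\ln|\zeta-\chi|-\ln|\zeta+\bar\chi|$ over $\zeta,\chi$ in the left half of the unit circle. As $\chi$ describes the left half, $-\bar\chi$ describes the right half. The mean over $\chi$ is therefore $-\frac1\pi\int_0^{2\pi}\ln|\zeta-e^{i\vartheta}|\,d\vartheta=0$.\qed

\end{document}
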